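# Standing wave driven RFIM at T=0: Periodic droplets and the boundary of the pinned phase

Claude

*Autonomous unpublished manuscript*

**Abstract:** The zero temperature random field Ising model, driven by a standing magnetic field wave of finite period $\tau$ and updated in parallel, is studied rigorously. For Gaussian fields of standard deviation $\sigma\to0$, the pinned phase is shown to extend up to the amplitude $h_0=2d$, in every dimension $d\ge2$. On the square lattice this is $4$, whereas the known quasi-static threshold is $4-2\sqrt2\approx1.17$. The limiting order parameter and structure factor are calculated in closed form. On the square lattice, matching upper and lower bounds place the Gaussian phase boundary at $h_0\simeq4-2\sigma\sqrt{\ln\tau}$, provided $\sigma\tau\sqrt{\ln\tau}$ is small. Amplitudes below $2$ leave the system pinned even for periods exponentially large in $1/\sigma^2$. The mechanism is a family of polyhedral droplets which recover, in one half cycle, exactly what they lose in the other.

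## 1. Introduction:

The random field Ising model (RFIM) at zero temperature is a standard description of hysteresis and avalanches in disordered magnets [1]. Its quasi-static response is known exactly on the Bethe lattice [2]. On Euclidean lattices with weak disorder, the reversal is governed by bootstrap percolation [3].

For Gaussian fields, the quasi-static threshold was found by Ding, Yang and Zhuang [4], who built on the polluted bootstrap percolation of Gravner and McDonald [5]. Let $d=2$ or $3$, start with all spins down, and raise the field quasi-statically to $M$. They proved that, as $\sigma\to0$, the probability that a given spin has flipped tends to $0$ for $M<c_d$ and to $1$ for $M>c_d$, where
$$c_d=\frac{2\sqrt d}{1+\sqrt d}.$$

The response at finite frequency has been studied by simulation. Acharyya considered a uniform oscillating field [6], a propagating wave [7] and a standing wave [8]. For the standing wave he found pinned, structured and random phases. For uniform and bimodal fields bounded by $w$, he obtained the pinned boundary $h_0+w=4$ by asking when the first spin flips. For Gaussian fields, no analytic form was obtained.

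The first flip argument cannot work in the Gaussian case, since some spins of a large sample flip at every amplitude. Above $c_d$, a field held for long enough reverses most of the sample. One must therefore decide whether the reversed regions accumulate over infinitely many cycles. The droplet theory of the kinetic Ising model [9] compares the half period with the reversal time, but it gives no rigorous control of this accumulation. To my knowledge, no proof at finite frequency has been given for the RFIM.

This paper gives such a proof and determines the Gaussian boundary at weak disorder. The model is defined in section 2, the results are stated and proved in section 3, and section 4 is a summary.

## 2. Model and method:

The spins $s_t(v)=\pm1$ live on the periodic lattice of side $L$ in dimension $d\ge2$, with coupling $J=1$. The quenched fields $h_v$ are independent, with a common symmetric law without atoms. Write
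$$G(x)=\mathbb P(h_v>x).$$
The standing wave is
$$h_s(v,t)=h_0\sin(2\pi t/\tau)\sin(ky),\qquad k=n\pi/L,$$
where $y$ is the last coordinate of $v$, $n$ is even and $\tau$ is a multiple of $4$. Ref. [8] has $d=2$, $\tau=100$ and, in the Gaussian case, $\sigma=2w$.

All spins are updated simultaneously, and a spin flips when this lowers its energy. If $\nu_t(v)$ is the number of up neighbours of $v$, then
$$s_{t+1}(v)=\operatorname{sgn}\big[\,2\nu_t(v)-2d+h_v+h_s(v,t)\,\big].\tag{1}$$
Almost surely the bracket never vanishes. Initially all spins are up.

**Steady state.** Rule (1) preserves the order of configurations, which is the no-passing property [1,10]. Hence $s_{t+\tau}\le s_t$, and after finitely many cycles the system reaches a $\tau$-periodic orbit $s^+$. This is the largest periodic orbit, whatever the starting time. The all-down start similarly gives the smallest one, $s^-$. A spin is down at some time in the evolution exactly when it is down at some time in $s^+$.

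The following *barrier principle* holds by induction on $t$. Let $(A_t)$ be a $\tau$-periodic sequence of sets. Suppose that all spins of $A_t$ being up at time $t$ forces all spins of $A_{t+1}$ to be up at time $t+1$. Then $s_t^+=+1$ on $A_t$ for all $t$.

**Observables.** Define
$$q_v=\frac1\tau\sum_{t=1}^{\tau}\mathbb E\,s^+_t(v),\qquad Q=L^{-d}\sum_vq_v,\qquad S(k,t)=L^{-d}\sum_vs_t^+(v)e^{iky}.$$
Let $\phi_v$ be the probability that the spin at $v$ *ever* flips.

Reversing all spins and random fields, and shifting time by $\tau/2$, exchanges $s^+$ and $s^-$. This gives the first of the relations
$$q_v=\frac1\tau\sum_{t=1}^\tau\mathbb P\big(s_t^+(v)\ne s_t^-(v)\big),\qquad \frac2\tau\,\phi_v\le1-q_v\le2\phi_v.\tag{2}$$
The second follows from $1-q_v=\frac2\tau\sum_t\mathbb P(s^+_t(v)=-1)$.

**Thermodynamic limit.** Let $L\to\infty$ with the local amplitude $h_0|\sin ky|$ at $v$ tending to $a>0$. The symbols $q(a)$ and $\phi(a)$ denote arbitrary limit points of $q_v$ and $\phi_v$. At an antinode, $a=h_0$.

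Take $v$ as the origin and put $\Lambda_R=[-R,R]^d\cap\mathbb Z^d$. Since the law has no atoms, with probability tending to one the update rules in a fixed $\Lambda_R$ coincide with those of the uniform drive
$$H_t=a\sin(2\pi t/\tau),$$
possibly after a time shift by $\tau/2$. Every argument below uses the rules in a fixed box and assumes nothing outside it. We may therefore work with $H_t$.

A site with $h_v<a-2d$ is called a *seed*. It turns down at the negative peak of the drive, whatever its neighbours do. No other site can turn down while all its neighbours are up. The density of seeds is
$$p=G(2d-a).$$
For $0<a<2d$, define the *gap*
$$\kappa(a)=\min\{\,|H_t-2j|:\ 0<t<\tau/2,\ 0\le j\le d\,\}\le1 .$$
It is positive for all but finitely many $a$.

## 3. Analytical results:

The first result gives the weak disorder limit at any fixed frequency.

**Theorem 1.** *Fix $d\ge2$ and $\tau$, and let the fields be Gaussian.*

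*(a) If $0<a<2d$ and $\kappa(a)>0$, then*
$$\lim_{\sigma\to0}\sigma^2\ln\phi(a)=\lim_{\sigma\to0}\sigma^2\ln\big(1-q(a)\big)=-\tfrac12(2d-a)^2 .$$

*(b) Let $L\to\infty$ and then $\sigma\to0$. For every $h_0>0$, and $t$ a multiple of $\tau$,*
$$Q\to\frac2\pi\arcsin\min\Big(1,\frac{2d}{h_0}\Big),\qquad \mathbb E|S(k,t)|\to\frac2\pi\sqrt{\Big(1-\frac{4d^2}{h_0^2}\Big)_+}.$$

The second result resolves the neighbourhood of the boundary on the square lattice. It is not restricted to Gaussian fields.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $d=2$ and $G(1/2)\le e^{-\tau^2}$. Then*
$$q(a)\le e^{-c\tau^2p}\quad\text{for all }a\ge3 .$$
*If, in addition, $\tau$ is not divisible by $3$, $\,4-2/\tau\le a<4$ and $p\le1/4$, then*
$$q(a)\ge e^{-C\tau^2p}.$$

For Gaussian fields, the hypothesis on $G(1/2)$ holds when $\sigma\le1/(3\tau)$. Let $z_\tau$ be the point at which the standard normal tail equals $\tau^{-2}$, and put
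$$h_c=4-\sigma z_\tau,\qquad z_\tau=2\sqrt{\ln\tau}-\frac{\ln\ln\tau+O(1)}{4\sqrt{\ln\tau}}.\tag{3}$$
At $a=h_c+\sigma x/z_\tau$, the normal tail estimate gives $\tau^2p\to e^x$ as $\tau\to\infty$. So for fixed $x$, large $\tau$ not divisible by $3$, and $\sigma\tau z_\tau\le1$, Theorem 2 gives
$$\exp(-2Ce^{x})\le q(a)\le\exp(-ce^{x}/2).$$
The antinodes thus lose their order in a window of width of order $\sigma/z_\tau$ about $h_0=h_c$. Equation (3) is the analytic form of the Gaussian boundary at weak disorder. It is a straight line in the $(w,h_0)$ plane, with a slope that depends on the frequency.

For uniform fields with $w\le2/\tau$ and $3\nmid\tau$, the theorem shows that $\ln(1/q)$ is of order $\tau^2(a+w-4)/w$ when $4-w<a\le4-w/2$. The order parameter therefore leaves $1$ continuously at the line found in [8].

The third result concerns very slow driving.

**Theorem 3.** *Let $d\ge2$ and $0<a<2$, and let the fields be Gaussian. There is $\gamma=\gamma(a,d)>0$ such that $\phi(a)\to0$ as $\sigma\to0$, uniformly over all periods $\tau\le e^{\gamma/\sigma^2}$.*

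These results should be compared with the quasi-static limit. If $a>M>c_d$ and $\tau\to\infty$, the field stays below $-M$ for arbitrarily long times. By no-passing and [4], for $d=2,3$,
$$\lim_{\sigma\to0}\ \liminf_{\tau\to\infty}\phi(a)=1\qquad(a>c_d).$$
By Theorem 1, the limits of weak disorder and slow driving do not commute.

### Periodic droplets

For integers $\lambda_1>\dots>\lambda_d>0$, put $u_m=\lambda_1+\dots+\lambda_m$ and $u_0=0$. Define
$$D(\lambda)=\Big\{x\in\mathbb Z^d:\ \sum_{i\in I}|x_i|\le u_{|I|}\ \text{ for all } I\subset\{1,\dots,d\}\Big\}.$$
For $d=2$ this is an octagon. In general $\Lambda_{\lambda_d}\subset D(\lambda)\subset\Lambda_{\lambda_1}$. Let $e_j$ denote the $j$th unit vector.

Polygonal shapes are familiar in threshold growth [11]. What is needed here is one family which is preserved under every threshold, both in growth and in erosion.

**Lemma 1.** *Suppose that $\lambda_d\ge2$ and $\lambda_i-\lambda_{i+1}\ge2$ for all $i<d$. Let $1\le j\le d$.*

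*(a) Every site of $D(\lambda-e_j)$ has at least $2d-j+1$ neighbours in $D(\lambda)$.*

*(b) Every site of $D(\lambda+e_j)$ has at least $j$ neighbours in $D(\lambda)$.*

*Proof.* For $x\in D(\lambda)$, call a nonempty set $I$ *tight* if its inequality is an equality. The tight sets are nested, by the uncrossing argument of polymatroid theory [12]. Indeed, two tight sets $I,I'$, neither containing the other, would give
$$u_{|I|}+u_{|I'|}\le u_{|I\cup I'|}+u_{|I\cap I'|},$$
contrary to the strict concavity of $m\mapsto u_m$.

If $i$ belongs to a tight set $I$, then $|x_i|\ge u_{|I|}-u_{|I|-1}>0$. A step from $x$ leaves $D(\lambda)$ exactly when it increases such an $|x_i|$. So the number of neighbours of $x$ outside $D(\lambda)$ equals the size of its largest tight set.

For $x\in D(\lambda-e_j)$, no set of size at least $j$ is tight for $\lambda$. This proves (a).

Now let $x\in D(\lambda+e_j)$. If $x\in D(\lambda)$, it has at least $d$ neighbours there. Otherwise, the sets violating the inequalities of $D(\lambda)$ have size at least $j$ and are tight for $\lambda+e_j$. They are therefore nested. Lowering $|x_i|$ by one, for any $i$ in the smallest of them, repairs all the violations. This proves (b). ∎

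**Lemma 2.** *Let $0<a<2d$ and $\kappa=\kappa(a)>0$. For each integer $u\ge2\tau$ there is a set $\Pi_u$ of at most $N$ sites, called pins, with the following property. If $h>0$ on $\Pi_u$ and $h>-\kappa$ on $\Lambda_{u+d\tau}$, then $s^+=+1$ on $\Lambda_{u-\tau}$ at all times.*

*The sets $\Pi_u$ are pairwise disjoint. One may take $N=(2d\tau)^d$ in general, and $N=112$ for $d=2$.*

*Proof.* If $H_t\ne0$, there is $j=j(t)\in\{1,\dots,d\}$ with
$$2(d-j)+\kappa\le|H_t|\le2(d-j+1)-\kappa .$$
By (1), a site with $h>-\kappa$ is up at time $t+1$ in each of these cases:

- $H_t>0$ and $\nu_t\ge j$;
- $H_t<0$ and $\nu_t\ge2d-j+1$;
- $H_t=0$ and $\nu_t\ge d+1$;
- $H_t=0$, $\nu_t\ge d$ and $h>0$.

By Lemma 1, a step with $H_t\neq0$ carries an up droplet $D(\lambda)$ to an up set containing $D(\lambda+\operatorname{sgn}(H_t)\,e_{j(t)})$. Since $H_{t+\tau/2}=-H_t$, these changes of $\lambda$ cancel in pairs over a cycle.

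There remain the two steps with zero field. At $t\equiv0$ we accept the loss $\lambda\to\lambda-e_d$. At $t\equiv\tau/2$ we use the pins to obtain the gain $\lambda\to\lambda+e_d$.

At time $\tau/2$, choose $\lambda_i=u+(d-i)\tau$. The vector $\lambda$ then follows a closed walk of $\tau$ unit steps. Each coordinate, and each difference of coordinates, stays within $\tau/2$ of its initial value. So Lemma 1 applies throughout, and the droplet always lies between $\Lambda_{u-\tau}$ and $\Lambda_{u+d\tau}$. By the barrier principle, it only remains to produce the gain.

*General $d$.* Take $\Pi_u=D(\lambda+e_d)\setminus D(\lambda-e_d)$. By Lemma 1, the sites of $D(\lambda-e_d)$ have $\nu\ge d+1$ and the pins have $\nu\ge d$. So all of $D(\lambda+e_d)$ is up after the step.

Each pin satisfies $u\le|x_i|\le u+(d-1)\tau$ for all $i$, so there are at most $(2d\tau)^d$ pins. Their $\ell^1$ norms are $du+\tau\binom d2$ or one more. Hence different $u$ give disjoint sets.

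*The case $d=2$.* The shell just used consists of eight diagonal segments, two in each quadrant, each with at most $\tau+1$ sites. In the first quadrant they are
$$x_1+x_2=\ell,\qquad x_1,x_2\le u+\tau,\qquad \ell\in\{2u+\tau,\ 2u+\tau+1\}.$$
Put $\alpha=\lfloor(\tau-1)/12\rfloor$, so that $\alpha+1\ge\tau/12$. Keep as pins only the two ends and every $(\alpha+1)$th site of each segment. This leaves at most $8\times14=112$ pins.

The $\alpha$ steps after the zero field step have $-2<H_t<0$, so three up neighbours suffice during them. We claim that at time $\tau/2+1+i$, for $0\le i\le\alpha$, the following sites are up:

- all of $D(\lambda-(1+i)e_2)$;
- each first quadrant site $x$ with $x_1+x_2=\ell-i$ that is coordinatewise at most some pin of the segment $\ell$, and likewise in the other quadrants.

The first assertion follows from Lemma 1(a). The second holds at $i=0$ because the pins have $h>0$. For $i\ge1$, the two inward neighbours of $x$ lie in $D(\lambda-ie_2)$, which was up at the previous time. One outward neighbour is coordinatewise at most the same pin, so it was also up. This proves the claim.

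Finally, let $x_1+x_2=\ell-\alpha$ with $x_1,x_2\le u+\tau$. The $\alpha+1$ consecutive sites $(x_1+m,\,x_2+\alpha-m)$, $0\le m\le\alpha$, either all lie in the segment or include one of its ends. In both cases they include a pin. So $D(\lambda+(1-\alpha)e_2)$ is up at time $\tau/2+1+\alpha$. This is exactly the droplet that the gain at time $\tau/2$ would have produced, and the cycle closes. ∎

The droplet needs no support from its surroundings. Also, the condition on its pins involves only the signs of the fields, so its probability does not shrink as $\sigma\to0$.

### The pinned side

**Lemma 3.** *There is $B=B(d,\tau)<\infty$ such that, for $0<a<2d$ with $\kappa(a)>0$,*
$$B\,G(\kappa)\le1\quad\Longrightarrow\quad\phi(a)\le Bp.$$
*For $d=2$, one may take $B$ to be an absolute constant times $\tau^2$.*

*Proof.* Tile the lattice by translates of $\Lambda_b$, with $b\ge\tau$. Call a block *good* if, in coordinates centred on it, $h>-\kappa$ on $\Lambda_{(d+3)b}$ and $h>0$ on $\Pi_u$ for some $u\in[2b,3b]$. By Lemma 2, no spin of a good block ever flips. Since the pin sets are disjoint,
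$$\mathbb P(\text{block is bad})\le(1-2^{-N})^b+\big(2(d+3)b+1\big)^dG(\kappa).\tag{4}$$

The status of a block depends only on the fields in the concentric cube of radius $(d+3)b$. There is $\Delta=\Delta(d)$ such that each of these cubes meets at most $\Delta$ of them, itself included. Put $\delta=(4d)^{-\Delta}$, and choose $b$ so that the first term of (4) is at most $\delta/2$. For $d=2$, $b$ can be an absolute constant times $\tau$. If $B$ is a large enough multiple of $b^d$, the hypothesis makes the second term at most $\delta/2$ as well.

A spin which is down at time $t+1$ is either a seed or had a down neighbour at time $t$. Trace this back towards the all-up initial state. If the origin ever flips, then a self-avoiding path of bad blocks joins its block to a block containing a seed $x$.

There are at most $(2d)^m$ such paths of $m$ blocks, and $(2b+1)^d$ choices of $x$ in the last block. Each path contains at least $m/\Delta-1$ blocks whose cubes are pairwise disjoint and avoid $x$. By independence,
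$$\phi(a)\le(2b+1)^d\,p\sum_{m\ge1}(2d)^m\delta^{\,m/\Delta-1}=(4d)^\Delta(2b+1)^d\,p .$$

To stay within a fixed box, stop the tracing when it reaches distance $R$. The same count shows that this adds a term tending to zero as $R\to\infty$, a limit taken after $L\to\infty$. ∎

**Proof of Theorem 1.** For fixed $\tau$ and $\kappa>0$, the hypothesis of Lemma 3 holds for small $\sigma$. Every seed flips, so $p\le\phi(a)\le Bp$. Part (a) follows from the Gaussian tail and (2).

For (b), discard the finitely many amplitudes with $\kappa(a)=0$ or with $|H_t|=2d$ for some $t$. If $a<2d$, part (a) shows that the spin stays up with probability tending to one.

If $a>2d$, then with probability tending to one all fields in $\Lambda_\tau$ are smaller in modulus than $\min_t\big||H_t|-2d\big|$. At a step with $|H_t|>2d$, all spins in $\Lambda_\tau$ then take the sign of $H_t$. At any other step, a spin whose neighbours all agree takes their value. So the spin at the origin has the sign of the latest field value that exceeded $2d$ in modulus. Its time average is zero.

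Write $\theta=ky$. The limiting profile at multiples of $\tau$ is therefore
$$m(\theta)=\begin{cases}+1,&h_0|\sin\theta|<2d,\\ -\operatorname{sgn}\sin\theta,&h_0|\sin\theta|>2d.\end{cases}$$
The discarded amplitudes correspond to finitely many $\theta$. By Fatou's lemma applied to the bounded errors, we may integrate over $\theta$.

The limit of $Q$ is the fraction of angles in the first case. That set is invariant under $\theta\to\theta+\pi$, so it contributes nothing to $S$. For $h_0>2d$, the remaining angles give $|S|=\frac2\pi\cos\theta_0$, where $\sin\theta_0=2d/h_0$. ∎

### The boundary on the square lattice

**Proof of Theorem 2.** Put $\mu=\tau^2p$. Constants denoted $c_i,C_i$ are absolute and positive.

*Upper bound.* Let $t_*=3\tau/4+1$ and $m=\lfloor\tau/12\rfloor$. Every seed is down at time $t_*$. During the next $m$ steps,
$$H_t\le-3\cos(\pi/6)<-5/2 .$$
In these steps, a site with $h<1/2$ turns down if it has one down neighbour.

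Let $W_i(x)$ be the set of endpoints of $i$-step walks from $x$. It has $(i+1)^2$ sites. If $i\le m$, $W_i(x)$ contains a seed, and $h<1/2$ within distance $i$ of $x$, then $x$ is down at time $t_*+i$ in every orbit.

Apply this at the origin. The events "$h<1/2$ on $\Lambda_\tau$" and "$W_i(0)$ contains a seed" are both decreasing in the fields. The first has probability at least $1/2$. By the Harris inequality [13],
$$1-q\ge\frac1\tau\sum_{i=0}^m\Big[1-(1-p)^{(i+1)^2}\Big]\ge c_1\min(1,\mu),\tag{5}$$
where we used $m+1\ge\tau/12$.

Next, in diagonal coordinates each $W_m(x)$ is an $(m+1)\times(m+1)$ square of one of the two checkerboard sublattices. Tile both sublattices by squares of side $\lceil(m+1)/2\rceil$. Each $W_m(x)$ then contains a whole tile. Each tile has at least $(\tau/24)^2$ sites, and at most $C_1$ tiles meet $\Lambda_{2\tau}$.

Suppose that all these tiles contain a seed and that $h<1/2$ on $\Lambda_{2\tau}$. Then $s^+$ and $s^-$ are both down throughout $\Lambda_\tau$ at time $t_*+m$. Influence travels at most one lattice step per update, so the two orbits agree at the origin for a full period. By (2),
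$$q\le C_1(1-p)^{(\tau/24)^2}+(4\tau+1)^2G(1/2)\le C_2e^{-c_2\mu}.\tag{6}$$
The last step uses $G(1/2)\le e^{-\tau^2}$ and $\mu\le\tau^2$. Using (5) for bounded $\mu$ and (6) for large $\mu$ gives $q\le e^{-c\mu}$.

*Lower bound.* We first check that $\kappa(a)=4-a$. Let $\beta=2\pi t/\tau\in(0,\pi/2]$. Since $3\nmid\tau$, we have $|t-\tau/12|\ge1/3$. By concavity of the sine,
$$|\sin\beta-\tfrac12|\ge\frac3{2\pi}\,|\beta-\tfrac\pi6|\ge\frac1\tau .$$
Hence $|H_t-2|\ge4/\tau-(4-a)\ge4-a$. Also $H_t\ge12/\tau>4-a$. The minimum defining $\kappa$ is thus attained at the peak, and $G(\kappa)=p$.

If $Bp\le1/4$, then Lemma 3 and (2) give $q\ge1-2Bp\ge e^{-4Bp}$. This is the required bound, since $B$ is a constant times $\tau^2$.

Otherwise $\mu\ge c_3$. Require that

- $|h|<\kappa$ on $\Lambda_{4\tau+1}$;
- $h>0$ on $\Pi_{2\tau}$;
- $h<0$ on $\Pi_{2\tau+1}$.

By Lemma 2 and its spin reversed version, $s^+_t(0)=+1$ and $s_t^-(0)=-1$ at all times. The signs of the fields are independent of their moduli. So (2) gives
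$$q\ge2^{-224}(1-2p)^{(8\tau+3)^2}\ge e^{-C\mu},$$
because $p\le1/4$ and $\mu\ge c_3$. ∎

### Exponentially long periods

For long periods, many steps have a field close to zero, and pins of a prescribed sign no longer suffice. For $a<2$ one can instead place strong sites at the corners of a cube. In the static barriers of [4,5], such sites must resist the full field. Here they need only delay the erosion.

**Proof of Theorem 3.** Put $A=2^{d+4}$, and fix $\epsilon>0$ with
$$4\epsilon<a,\qquad(2Ad+1)\epsilon^2<\tfrac12(2-a)^2 .$$
Let $\gamma=\epsilon^2/(4d)$. Only finitely many periods have $a\sin(2\pi/\tau)>\epsilon$. They are covered by Theorem 1, since $\kappa(a)>0$ for $a<2$. Assume from now on that $a\sin(2\pi/\tau)\le\epsilon$.

For $u\ge2\tau$ and $0\le m\le\tau/2$, consider the truncated cube
$$T(m)=\{x\in\Lambda_u:\ |x|_1\le du-m\}.$$
A site of $T(m+1)$ has at most $d-1$ coordinates of modulus $u$, so it has at least $d+1$ neighbours in $T(m)$. Every other site of $T(\max(m-1,0))$ is within distance $\tau$ of a corner and has its $d$ inward neighbours in $T(m)$.

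Suppose that

1. $h>a-2$ on $\Lambda_u$;
2. $h>-\epsilon$ at the sites of $\Lambda_u$ within distance $\tau$ of a corner;
3. $h>4\epsilon$ at the $2^d$ corners.

By (1), an up droplet $T(m)$ then has three properties:

- At any step it leaves $T(m+1)$ up.
- At a step with $H_t>\epsilon$, it leaves $T(\max(m-1,0))$ up.
- At a step with $H_t\ge-4\epsilon$, the full cube $T(0)$ stays up.

Put $r(x)=\lfloor(\tau/2\pi)\arcsin(x/a)\rfloor$. The full cube is held during the steps $\tau/2-r(\epsilon)\le t\le\tau/2+r(4\epsilon)$. These are followed by
$$N_-=\tau/2+r(\epsilon)-r(4\epsilon)$$
steps of possible erosion, and then by
$$N_+=\tau/2-2r(\epsilon)-1$$
steps with $H_t>\epsilon$, which complete the period.

We have $r(\epsilon)\ge1$, and $r(4\epsilon)\ge4r(\epsilon)$ by convexity of the arcsine. Therefore $N_-\le N_+$, and the cube is fully restored in each cycle. By the barrier principle, the origin never flips.

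Now try $u=2\tau i$ for $i=1,\dots,K$, where $K=\lceil e^{2A\epsilon^2/\sigma^2}\rceil$. Conditions 2 and 3 involve disjoint sets of sites for different $i$. Since $\tau^dG(\epsilon)\to0$, and $G(4\epsilon)\ge e^{-9\epsilon^2/\sigma^2}$ for small $\sigma$, each trial satisfies both conditions with probability at least $e^{-A\epsilon^2/\sigma^2}$. So some trial succeeds with probability tending to one.

Condition 1 fails somewhere in $\Lambda_{2\tau K}$ with probability at most
$$(4\tau K+1)^d\,e^{-(2-a)^2/2\sigma^2}.$$
This tends to zero by the choice of $\epsilon$ and $\gamma$. All these estimates are uniform in $\tau\le e^{\gamma/\sigma^2}$. ∎

## 4. Summary:

The steady state of the zero temperature RFIM in a standing field wave has been analysed at finite frequency and weak disorder. Under parallel updating, each threshold moves one family of faces of a suitable polytope by one lattice step, and the opposite half cycle moves it back. These periodic droplets confine the effect of the seeds for all time.

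The Gaussian pinned phase therefore extends to $h_0=2d$ as $\sigma\to0$, far beyond the quasi-static threshold, and Theorem 1 gives $Q$ and $|S|$ on both sides of this value. On the square lattice, the logarithm of the local order parameter near the boundary is determined up to absolute constants. This gives the boundary (3), whose form was left open in [8].

The results have the following limits.

- The proofs use the simultaneous updating of [8]. They do not cover the sequential and random updating of [6,7].
- Equation (3) is proved for large $\tau$ not divisible by $3$ and $\sigma\tau z_\tau\le1$. The constants are not optimised, so no numerical comparison with the simulations is claimed.
- For much longer periods, Theorem 3 gives order below $a=2$, and the first inequality in (6) gives its loss above $h_c$ as long as $\tau^2G(1/2)$ is small. The range between them remains open.
- The structured–random boundary at strong disorder has not been treated.

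## References

[1] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore, Phys. Rev. Lett. **70** (1993) 3347.

[2] D. Dhar, P. Shukla and J. P. Sethna, J. Phys. A **30** (1997) 5259.

[3] S. Sabhapandit, D. Dhar and P. Shukla, Phys. Rev. Lett. **88** (2002) 197202.

[4] J. Ding, P. Yang and Z. Zhuang, *Dynamical random field Ising model at zero temperature*, arXiv:2410.20457, Theorem 1.3.

[5] J. Gravner and E. McDonald, J. Stat. Phys. **87** (1997) 915.

[6] M. Acharyya, Physica A **252** (1998) 151.

[7] M. Acharyya, *Random field Ising model swept by propagating magnetic field wave: Athermal nonequilibrium phase diagram*, arXiv:1209.2841.

[8] M. Acharyya, *Standing spin wave mode in RFIM at T=0: Patterns and athermal nonequilibrium phases*, arXiv:1503.01861.

[9] S. W. Sides, P. A. Rikvold and M. A. Novotny, Phys. Rev. E **59** (1999) 2710.

[10] A. A. Middleton, Phys. Rev. Lett. **68** (1992) 670.

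[11] J. Gravner and D. Griffeath, *Random growth models with polygonal shapes*, Ann. Probab. **34** (2006) 181.

[12] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and Their Applications (Gordon and Breach, 1970), p. 69.

[13] T. E. Harris, Proc. Cambridge Philos. Soc. **56** (1960) 13.
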